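# On the shapes of limits and colimits that are algebraic over graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small categories with chosen limits of prescribed shapes are always monadic over categories, but they need not be monadic over graphs. Adámek and Kelly determined when they are, assuming that the shapes are finite graphs and that the empty graph is one of them. In this paper, we give the answer for every set of finite graphs: monadicity holds exactly when no shape has a directed cycle, or the limits suffice to equalize every parallel pair. The latter condition can be read off from the graphs. We also give the answer for graphs of arbitrary size whenever the shapes provide products.

## 1 Introduction

A category is a directed graph with operations that satisfy equations. Composition is only partially defined, but whether two morphisms are composable can be seen in the underlying graph, and for this reason $\mathbf{Cat}$ is monadic over the category $\mathbf{Gph}$ of graphs. Burroni [Bur81] discovered that much richer structures, including categories with finite limits and elementary toposes, are algebraic over graphs in the same sense; see also [DK83, MS84].

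This is surprising, because a universal property does not look like an operation of this kind. The morphism into a limit is defined only for a *commutative* cone, and commutativity cannot be seen in a graph. One is thus led to the following problem: for which sets $\mathcal M$ of graphs are small categories with chosen limits of shapes in $\mathcal M$ monadic over $\mathbf{Gph}$?

Kelly and Le Creurer [KLC97] studied this question for general classes of limits. The strongest result known to us is that of Adámek and Kelly [AK00]. If $\mathcal M$ consists of finite graphs and contains the empty graph, they show that monadicity holds in essentially four cases: all finite limits, finite products, equalizers with a terminal object, and a terminal object alone. Their theorem leaves open the sets that omit the empty graph and the sets that contain infinite graphs.

We will settle the problem for all sets of finite graphs, and for arbitrary graphs in the presence of products. Reversing arrows turns the problem for limits into an equivalent one for colimits, and we work with colimits from now on. The answers are as follows.

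- For a set of finite graphs, monadicity holds if and only if no shape has a directed cycle, or the colimits suffice to coequalize every parallel pair. This is equivalent to an elementary condition on the graphs (Theorem 5.1).
- For a set of graphs of any size that provides coproducts, monadicity holds if and only if some shape has a vertex with two outgoing edges, or no shape has an infinite directed walk (Theorem 5.2).
- If the shapes are allowed to be categories, monadicity forces each of them to be free on a graph (Proposition 5.6).

The pushout of a span $B\xleftarrow{f}A\xrightarrow{g}C$ shows how monadicity can come about. For arbitrary $b\colon B\to X$, $c\colon C\to X$, and $h\colon A\to X$, there are canonical morphisms
$$
B+_{f,g}C\longrightarrow X+_{bf,\,cg}X
\qquad\text{and}\qquad
X+_{h,h}X\longrightarrow X .
$$
Neither requires an equation between its inputs. When $bf=cg=h$ happens to hold, they become composable, and their composite is the morphism induced by $(b,c)$. This detour through a degenerate colimit is essentially the device Burroni used for equalizers. Our positive results come from iterating it. For an acyclic shape, we replace the diagram by the vertex of the cocone one layer at a time. For other shapes, we first force the cocone equations to hold.

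For the negative results, we must exclude every possible detour. Suppose, for example, that we also have colimits of endomorphisms. We will attach a flag to each colimit whose construction kills an endomorphism of infinite order, and show that no operation leads from a flagged object to an unflagged one. The flag is tracked by an auxiliary category in which cocone equations need not hold. The proofs do not depend on the classification in [AK00].

One case remains undecided in general, namely infinite shapes in the absence of coproducts. We obtain results in both directions there, and Example 5.4 shows that the criterion for finite graphs does not extend to it.

**Organization of the paper.** Section 2 reformulates monadicity and introduces the conditions on shapes. Section 3 gives sufficient conditions for monadicity, and Section 4 gives obstructions to it. Section 5 combines them into the classification.

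**Conventions and notations.**

**Notation 1.1** (Graphs). Graphs are small and directed, and they may have loops and parallel edges. A *walk* follows the direction of the edges and may repeat them. A *path* is a finite walk, possibly empty, and a *cycle* is a non-empty closed path. The paths of $G$ form the free category $\mathrm{Path}(G)$. *Components* are those of the underlying undirected graph. A *sink* is a vertex with no outgoing edge, and an *upset* is a set of vertices that no edge leaves.

**Notation 1.2** (Diagrams). We use the same letter for a category and its underlying graph. A *diagram* of shape $M$ in a category $\mathcal A$ is a graph morphism $M\to\mathcal A$. Throughout, $\mathcal M$ is a small set of graphs.

## 2 Algebras over graphs

### 2.1 Designated cocones

We first restate monadicity as a property of the individual shapes.

**Definition 2.1** ($\mathcal M$-categories). An *$\mathcal M$-category* is a small category with a chosen colimit cocone for each diagram whose shape lies in $\mathcal M$. A functor is *strict* if it preserves the chosen cocones. We write $U_{\mathcal M}\colon\mathbf{Cat}_{\mathcal M}\to\mathbf{Gph}$ for the forgetful functor on the category of $\mathcal M$-categories and strict functors.

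The forgetful functor $\mathbf{Cat}_{\mathcal M}\to\mathbf{Cat}$ is monadic (see [KL00]). In particular, $U_{\mathcal M}$ has a left adjoint $F$.

**Notation 2.2** (Algebras). *Algebras* and *homomorphisms* are those of the monad $U_{\mathcal M}F$. This monad receives a morphism from the free category monad, so algebras are categories and homomorphisms are functors.

For an algebra $\mathcal C$ and a graph morphism $g\colon G\to\mathcal C$, we write $\hat g\colon FG\to\mathcal C$ for the unique homomorphism extending $g$. Thus $h\hat g=\widehat{hg}$ for every homomorphism $h$. If $\mathcal C$ is an $\mathcal M$-category, then $\hat g$ is strict.

**Definition 2.3** (Sound shapes). Let $M\in\mathcal M$, and let $D\colon M\to\mathcal C$ be a diagram in an algebra. The *designated cocone* on $D$ is the image under $\hat D$ of the chosen cocone on the unit $M\to FM$. We call $M$ *sound* (relative to $\mathcal M$) if all designated cocones of shape $M$, in all algebras, are colimits.

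Homomorphisms preserve designated cocones, and in an $\mathcal M$-category the designated cocones are the chosen ones.

**Lemma 2.4.** The functor $U_{\mathcal M}$ is monadic if and only if every $M\in\mathcal M$ is sound.

*Proof.* By the preceding observation, homomorphisms between $\mathcal M$-categories are strict, so the comparison functor is fully faithful. If it is essentially surjective, then all designated cocones are colimits.

Conversely, suppose that every shape is sound. The designated cocones make any algebra $\mathcal C$ an $\mathcal M$-category. Its structure map $F\mathcal C\to\mathcal C$ is a homomorphism, hence is the strict functor extending the identity. Therefore $\mathcal C$ is the algebra underlying this $\mathcal M$-category. ∎

For any functor $\Psi\colon\mathcal B\to\mathcal A$ between $\mathcal M$-categories, the comma category $\mathcal A\downarrow\Psi$ of triples $(A,B,A\to\Psi B)$ has componentwise colimits. It is an $\mathcal M$-category in exactly one way that makes both projections strict. This has the following standard consequence.

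**Lemma 2.5.** Let $\Phi,\Psi\colon FG\to\mathcal A$ be functors into an $\mathcal M$-category, with $\Phi$ strict. Every natural transformation between their restrictions to $G$ extends uniquely to a natural transformation $\Phi\Rightarrow\Psi$.

*Proof.* A transformation $\Phi\Rightarrow\Psi$ is a functor $FG\to\mathcal A\downarrow\Psi$ whose projections are $\Phi$ and the identity. Such a functor is automatically strict, so the freeness of $FG$ applies. ∎

### 2.2 Conditions on shapes

**Definition 2.6.** Let $M$ be a graph.

1. A *branch vertex* is a vertex with at least two outgoing edges. We call $M$ *functional* if it has none.
2. A *bypass* is an edge that lies on no cycle, and whose endpoints remain in one component after the edge is deleted.
3. We call $M$ *forked* if it has two vertices from which no common vertex can be reached.

For instance, both edges of $\bullet\rightrightarrows\bullet$ are bypasses, while the span $\bullet\leftarrow\bullet\to\bullet$ is forked and has no bypass. In a functional graph, each vertex starts a unique maximal walk, and any two such walks in the same component eventually merge.

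**Definition 2.7** (Sums and coforks).

1. The set $\mathcal M$ *has sums* if it contains a graph with at least two components, or contains both the empty graph and a forked graph.
2. The set $\mathcal M$ *has coforks* if, for every parallel pair $f,g\colon A\to X$ in every $\mathcal M$-category, there is $p\colon X\to P$ with $pf=pg$. No universal property is required of $p$.

**Lemma 2.8.** Suppose that $\mathcal M$ has sums, and let $N$ be a component of some $M\in\mathcal M$. In an $\mathcal M$-category, take objects $X$ and $A_m$ $(m\in N)$, and a morphism $\varphi_e\colon A_m\to X$ for each edge $e\colon m\to m'$ of $N$. Then there is $p\colon X\to P$ such that $p\varphi_e=p\varphi_{e'}$ whenever $e$ and $e'$ have the same source.

*Proof.* For every object $A$, there exists a coproduct of $A$ with a non-empty family of copies of $X$. Indeed, on a shape with several components, put $A$ on one component and $X$ on the others. On a forked shape, put $A$ and $X$ on the disjoint upsets generated by two suitable vertices, and the initial object elsewhere.

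Let $S_m$ be such a coproduct for $A_m$, with coprojection $i_m\colon A_m\to S_m$ and one of the coprojections $j_m\colon X\to S_m$. For each $e\colon m\to m'$, there is $r_e\colon S_m\to X$ with $r_ei_m=\varphi_e$ and $r_ej_m=1$. Consider the diagram of shape $M$ given on $N$ by $m\mapsto S_m$ and $e\mapsto j_{m'}r_e$, and constant at $X$ outside $N$. Its colimit cocone $\mu$ satisfies
$$\mu_mj_m=\mu_{m'}j_{m'}r_ej_m=\mu_{m'}j_{m'} .$$
Hence $p:=\mu_mj_m$ does not depend on $m\in N$. Moreover, $p\varphi_e=\mu_{m'}j_{m'}r_ei_m=\mu_mi_m$ depends only on $m$. ∎

**Lemma 2.9.** The set $\mathcal M$ has coforks in each of the following cases:

1. Some graph in $\mathcal M$ has a bypass.
2. $\mathcal M$ has sums, and some graph in $\mathcal M$ has a branch vertex.

*Proof.* Let $f,g\colon A\to X$ be a parallel pair.

(1) Let $e\colon v\to w$ be a bypass, and let $V$ be the upset generated by $w$. Then $v\notin V$. Put $X$ on $V$ and $A$ on its complement, with identities within each part. Send $e$ to $f$, and all the other edges entering $V$ to $g$. The colimit cocone $\mu$ has a constant value $p$ on $V$.

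There is an undirected route from $v$ to $w$ that avoids $e$. The cocone is constant along it until it first enters $V$, which it does through an edge labelled $g$. Thus $pf=\mu_v=pg$.

(2) Apply Lemma 2.8 with all $A_m=A$, assigning $f$ to one edge out of the branch vertex and $g$ to all other edges. ∎

## 3 Equational descriptions of the universal property

### 3.1 Charts and routes

We now formalize the detour from the introduction. Its essential feature is that one object may be described by two different terms, which agree only because a cocone commutes.

Fix $M\in\mathcal M$. Let $K$ be the category obtained from $\mathrm{Path}(M)$ by adjoining a terminal object $*$. A functor $k\colon K\to\mathcal C$ is the same as a diagram $D\colon M\to\mathcal C$ together with a cocone $c=(c_m\colon Dm\to X)_m$, where $X=k(*)$.

**Definition 3.1** (Charts). A *chart* is a graph $G$ with a distinguished sink $*$ and a graph morphism $\gamma_G\colon G\to K$ that sends $*$, and no other vertex, to $*$. A *morphism of charts* $d\colon G\to H$ is a graph morphism $G\to\mathrm{Path}(H)$ over $K$. It induces a strict functor $\hat d\colon FG\to FH$.

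In all the charts below, $\gamma_G$ will be the evident morphism.

**Definition 3.2** (Routes). A *position* is a pair $(G,P)$ of a chart and an object $P\in FG$. A *move* from $(G,P)$ to $(G',P')$ consists of morphisms of charts $d\colon G\to H$ and $d'\colon G'\to H$, together with a morphism $\sigma\colon\hat dP\to\hat d'P'$ in $FH$.

A *route* is a finite sequence of moves from $(M\sqcup\{*\},L)$ to $(\{*\},*)$, where $L$ is the chosen colimit of the inclusion of $M$.

Let $k\colon K\to\mathcal C$ be a functor into an algebra. For an object or morphism $t$ of $FG$, write $t[k]:=\widehat{k\gamma_G}(t)$. We have $(\hat dt)[k]=t[k]$ for every morphism $d$ of charts. Hence the morphisms $\sigma[k]$ along a route are composable. We write
$$\ell(k)\colon L[k]\longrightarrow X$$
for their composite. Here $L[k]$ is the vertex of the designated cocone $\iota$ on $D$.

**Proposition 3.3.** Suppose that there is a route satisfying $\ell(k)\iota_m=c_m$ for all $k$ and $m$. Then $M$ is sound.

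*Proof.* Only the uniqueness of factorizations remains to be shown. For $u\colon X\to Y$, let $u\cdot k$ be the functor corresponding to the cocone $uc$.

**Claim.** $\ell(u\cdot k)=u\,\ell(k)$.

∵ For a chart $G$, let $G^+$ be obtained by adding a vertex $*'$ and an edge $\upsilon\colon *\to *'$. Let $i,j\colon G\to\mathrm{Path}(G^+)$ be as follows: $i$ is the inclusion, and $j$ differs from it by sending $*$ to $*'$ and each edge $e$ into $*$ to $\upsilon e$. By Lemma 2.5, there is a unique transformation $\theta^G\colon\hat\imath\Rightarrow\hat\jmath$ whose component is $\upsilon$ at $*$ and the identity at the other vertices.

Extend $k\gamma_G$ to $G^+$ by $\upsilon\mapsto u$. Evaluating $\theta^G_P$ under this extension gives a morphism
$$P[u]\colon P[k]\longrightarrow P[u\cdot k].$$

A morphism of charts $d\colon G\to H$ extends to $d^+\colon G^+\to\mathrm{Path}(H^+)$. This extension commutes with $i$ and $j$, because an edge into $*$ is sent to a non-empty path that meets $*$ only at its end. The uniqueness in Lemma 2.5 gives $\widehat{d^+}\theta^G=\theta^H\hat d$, and therefore $(\hat dP)[u]=P[u]$.

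For each move, the naturality of $\theta^H$ now yields
$$P'[u]\circ\sigma[k]=\sigma[u\cdot k]\circ P[u].$$
At the first position $L[u]$ is the identity, and at the last position $*[u]=u$. Pasting the squares proves the claim. ◇

Let $k_0\colon K\to FM$ be the chosen cocone on the unit. Since it is a colimit, the assumption gives $\ell(k_0)=1$. The designated cocone on any $D\colon M\to\mathcal C$ is $\hat Dk_0$, and $\ell(\hat Dk_0)=\hat D\ell(k_0)=1$. By the claim, every morphism $u$ out of its vertex satisfies $u=\ell(u\cdot\hat Dk_0)$. Thus $u$ is determined by $u\iota$. ∎

### 3.2 Layered shapes

Our first application concerns shapes that are sound without any help from the other members of $\mathcal M$.

**Definition 3.4** (Layered graphs). A graph $M$ is *layered* if there is a finite chain of upsets $\varnothing=V_0\subseteq\dots\subseteq V_n=M$ such that the subgraph induced on each $V_i\setminus V_{i-1}$ is functional and has no infinite walk.

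**Example 3.5.** A functional graph with no infinite walk is layered. So is any graph whose paths have bounded length: let $V_i$ consist of the vertices from which all paths have length less than $i$. This includes every finite graph without cycles.

**Theorem 3.6.** Every layered graph in $\mathcal M$ is sound.

*Proof.* Let $G_i$ be the chart obtained by collapsing $V_i$ to $*$. Its vertices are $*$ and the vertices outside $V_i$. Its edges are the edges of $M$ with source outside $V_i$, redirected to $*$ if their target is in $V_i$. Let $\Delta_i\colon M\to\mathrm{Path}(G_i)$ be the collapsing diagram, which sends the edges within $V_i$ to $1_*$. Let $P_i\in FG_i$ be its chosen colimit, with cocone $\iota^i$. Then $(G_0,P_0)=(M\sqcup\{*\},L)$.

We construct a move from $(G_{i-1},P_{i-1})$ to $(G_i,P_i)$. Put $\Lambda:=V_i\setminus V_{i-1}$. Form a chart $H$ from $G_{i-1}$ by deleting all edges from $\Lambda$ to $*$, and adding one edge $r\to *$ for each sink $r$ of the subgraph induced on $\Lambda$. By the condition on the layers, each $m\in\Lambda$ has exactly one path $h_m\colon m\to *$ in $H$. Define morphisms of charts as follows.

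- $d\colon G_{i-1}\to H$ sends each deleted edge $m\to *$ to $h_m$, and fixes everything else.
- $d'\colon G_i\to H$ sends the edge arising from $e\colon m\to m'$ with $m'\in\Lambda$ to $h_{m'}e$, and fixes everything else.

Let $\alpha_m:=h_m$ for $m\in\Lambda$, and let $\alpha_m$ be an identity otherwise. Then $\alpha$ is a natural transformation $d\Delta_{i-1}\Rightarrow d'\Delta_i$. Indeed, naturality at an edge $e\colon m\to m'$ holds by the definition of $d'$ if $e$ enters $\Lambda$, by $h_{m'}e=h_m$ if $e$ lies within $\Lambda$, and by the definition of $d$ if $e$ leaves $\Lambda$. It is trivial at the other edges.

The morphism between colimits induced by $\alpha$ is the desired $\sigma_i\colon\hat dP_{i-1}\to\hat d'P_i$. It satisfies
$$
\sigma_i[k]\circ\iota^{i-1}_m[k]=
\begin{cases}
\iota^i_m[k]\circ c_m&\text{if }m\in\Lambda,\\
\iota^i_m[k]&\text{otherwise.}
\end{cases}
$$

Finally, $G_n=\{*\}$ and $\Delta_n$ is constant, so the codiagonal $P_n\to *$ completes a route. Each vertex lies in exactly one layer, and hence $\ell(k)\iota_m=c_m$. Proposition 3.3 applies. ∎

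### 3.3 Shapes in the presence of coforks

A graph with a cycle is never layered. For such graphs, we use coforks to force the cocone equations.

**Theorem 3.7.** Suppose that $\mathcal M$ has coforks, and let $M\in\mathcal M$. Assume that only finitely many edges of $M$ start at branch vertices, or that $\mathcal M$ has sums. Then $M$ is sound.

*Proof.* We use three charts, each having $*$ and the vertices of $M$ as its vertices.

- $H$ has the edges of $M$ and one further edge $z_m\colon m\to *$ for each $m\in M$.
- $G$ has one edge $\langle q\rangle\colon m\to *$ for each path $q\colon m\to *$ in $H$ with $m\in M$, and no other edges.
- $H'$ has only the edges $z_m$.

Define $d\colon G\to H$ by $\langle q\rangle\mapsto q$, and $d'\colon G\to H'$ by $\langle q\rangle\mapsto z_m$.

**Claim.** There are paths $q_m\colon m\to *$ in $H$, an object $P\in FG$, and morphisms $p_m\colon *\to P$ in $FG$ such that
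$$p_{m'}\langle q_{m'}e\rangle=p_m\langle q_m\rangle\qquad\text{for every edge }e\colon m\to m'\text{ of }M.$$

∵ Consider the vertices of $M$ from which only vertices with exactly one outgoing edge can be reached. They form an upset, and we call its components *tails*. In each tail, choose a vertex $r_0$, and let $r_0\to r_1\to\cdots$ be its infinite walk. Call a vertex a *root* if it is a sink, a branch vertex, or one of the $r_n$ in some tail.

A non-root has exactly one outgoing edge, and following these edges leads to a root in finitely many steps. We can thus define $q_m:=z_m$ for a root $m$, and $q_m:=q_{m'}e$ for a non-root with outgoing edge $e\colon m\to m'$. Call $(\langle q_{m'}e\rangle,\langle q_m\rangle)$ the *pair of $e$*. Its members are equal unless $e$ starts at a root.

Fix a component $N$ of $M$. We construct a morphism $*\to P_N$ that coequalizes the pairs of all edges of $N$.

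*Step I: edges starting at branch vertices.* If there are finitely many, take successive coforks. Otherwise $\mathcal M$ has sums. Choose distinct edges $e^1_m,e^2_m$ out of each branch vertex $m$. Apply Lemma 2.8 with $\varphi_e:=\langle q_m\rangle$ for $e=e^1_m$, and $\varphi_e:=\langle q_{m'}e\rangle$ for all other edges. The resulting morphism coequalizes the pairs of all edges out of branch vertices, except possibly those of the $e^1_m$. Compose all pairs with it, and repeat with $e^2_m$ in place of $e^1_m$. In both cases we obtain a morphism $*\to X_0$ coequalizing all these pairs.

*Step II: edges starting at roots in tails.* For each tail of $N$, take successive coforks $X_0\to X_1\to\cdots$ such that $*\to X_{n+1}$ coequalizes the pair of $r_n\to r_{n+1}$. Define a diagram of shape $M$ as follows.

- Outside the tails of $N$, put $X_0$.
- On a tail whose chosen walk is eventually periodic, put a single $X_n$, with $n$ so large that every edge of the walk occurs among its first $n$ edges.
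- On any other tail the $r_n$ are distinct. At a vertex $m$, put $X_n$, where $r_n$ is the first root on the walk from $m$.

The index never decreases along an edge, and no edge leaves a tail. We may therefore send each edge to the corresponding morphism of a chain. This is a diagram under $X_0$. Since $N$ is connected, the induced morphisms from $X_0$ to the colimit $P_N$ agree at all vertices of $N$. The resulting morphism $*\to P_N$ factors through every $X_n$ that was used, so it coequalizes all the pairs in $N$.

Finally, let $P$ be the colimit of the diagram of shape $M$ that is constant at $P_N$ on each component $N$. For $m\in N$, let $p_m$ be the composite $*\to P_N\to P$. ◇

By the claim, the morphisms $\hat d(p_m)q_m$ form a cocone on $M$ in $FH$. It induces a morphism $\sigma$ from the chosen colimit to $\hat dP$, which is a move from the first position to $(G,P)$.

By Lemma 2.5, the morphisms $z_m$ and $1_*$ extend to a natural transformation $\tau$ from the identity of $FH'$ to the constant functor at $*$. Its component $\sigma'\colon\hat d'P\to *$ is a move to the last position. By naturality, $\sigma'\hat d'(p_m)=\tau_*=1$. The route formed by these two moves satisfies
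$$\ell(k)\iota_m=\sigma'[k]\circ p_m[k]\circ q_m[k]=c_m ,$$
so Proposition 3.3 applies. ∎

## 4 Obstructions to monadicity

### 4.1 Flagged colimits

To refute monadicity, we will construct a subalgebra of an $\mathcal M$-category that lacks one of the morphisms required by a universal property.

**Definition 4.1** (Obstructions). Let $\mathcal W$ and $\mathcal E$ be small categories with terminal objects and colimits of all shapes in $\mathcal M$, and let $\rho\colon\mathcal W\to\mathcal E$ preserve both. Suppose that we are given an isomorphism-closed class of objects of $\mathcal W$, called *tame*. An object is *wild* if it has no morphism to a tame object. Let $\mathcal E_0\subseteq\mathcal E$ be the full subcategory of objects isomorphic to the image of a tame object.

These data form an *obstruction* for $\mathcal M$ if the following hold:

- **(O1)** $\mathcal E_0$ contains the terminal object of $\mathcal E$. Moreover, one can choose a tame object $sE$ and an isomorphism $E\cong\rho sE$ for each $E\in\mathcal E_0$, so that every morphism $E\to E'$ in $\mathcal E_0$ corresponds to the image of some morphism $sE\to sE'$.
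- **(O2)** For each $M\in\mathcal M$ and each diagram $D\colon M\to\mathcal W$ of tame objects, the colimit of $D$ is tame or wild. Which of the two holds depends only on the isomorphism class of the diagram $\rho D$.
- **(O3)** Some such diagram has a wild colimit.

The lifts in (O1) need not respect composition.

**Proposition 4.2.** If there is an obstruction for $\mathcal M$, then $U_{\mathcal M}$ is not monadic.

*Proof.* Choose colimits in $\mathcal W$ and $\mathcal E$. Let $\mathcal E^\flat$ have the objects $(E,0)$ for $E\in\mathcal E_0$ and $(E,1)$ for $E\in\mathcal E$, with the morphisms of $\mathcal E$ between them. We call the second component the *flag*.

We make $\mathcal E^\flat$ an $\mathcal M$-category by using the chosen colimits of $\mathcal E$. The colimit of a diagram $D$ receives flag $0$ exactly when all objects of $D$ have flag $0$ and $D\cong\rho D'$ for a diagram $D'$ of tame objects with tame colimit. In that case, the colimit does belong to $\mathcal E_0$.

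Let $\mathcal C\subseteq\mathcal E^\flat$ be the subcategory obtained by deleting all morphisms from flag $1$ to flag $0$.

**Claim.** $\mathcal C$ is a subalgebra of $\mathcal E^\flat$.

∵ Consider the comma category of triples $((E,i),Z,\alpha\colon E\to\rho Z)$, with its componentwise chosen colimits. Let $\mathcal B$ be the full subcategory of triples such that either

- $i=0$, the object $Z$ is tame, and $\alpha$ is invertible; or
- $i=1$, and $Z$ is wild.

This subcategory is closed under the chosen colimits. For a diagram with only flags $0$, this follows from (O2) and the preservation of colimits by $\rho$. If some flag is $1$, the colimit has flag $1$. Its $\mathcal W$-component receives a morphism from a wild object, so it is wild.

Thus $\mathcal B$ is an $\mathcal M$-category, and the projection $\pi\colon\mathcal B\to\mathcal E^\flat$ is strict. Its image lies in $\mathcal C$, since no morphism goes from a wild object to a tame one.

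The inclusion of $\mathcal C$ factors as $\pi t$ for a graph morphism $t\colon\mathcal C\to\mathcal B$. On the part with flag $0$, we define $t$ by (O1). For objects with flag $1$, we take $Z$ to be terminal, which is wild by (O3). Morphisms into these objects lift uniquely, since $Z$ and $\rho Z$ are both terminal.

The strict extension $F\mathcal C\to\mathcal E^\flat$ of the inclusion is therefore $\pi\hat t$, and it takes values in $\mathcal C$. ◇

Take $D$ as in (O3), and regard $\rho D$ as a diagram in $\mathcal C$ with flags $0$. The vertex of its designated cocone has flag $1$. However, $\rho D$ also has a cocone to the terminal object of $\mathcal E$ with flag $0$. The designated cocone is thus not a colimit in $\mathcal C$, and Lemma 2.4 applies. ∎

### 4.2 Obstructions from monoid actions

**Construction 4.3.** Fix an uncountable regular cardinal $\lambda$ larger than the sizes of the graphs in $\mathcal M$. To keep our categories small, we use only sets that are hereditarily of size less than $\lambda$.

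Let $\Gamma$ be a countable commutative monoid and $W$ a non-empty countable $\Gamma$-set. Let $\mathcal E$ be the category of $\Gamma$-sets. Let $\mathcal W$ be the category of triples $(Y,S,\varphi)$, where $Y$ is a $\Gamma$-set, $S$ is a set with trivial action, and $\varphi\colon S\times W\to Y$ is equivariant. Define $\rho(Y,S,\varphi)$ as the pushout of
$$S\longleftarrow S\times W\xrightarrow{\ \varphi\ }Y .$$
Colimits in $\mathcal W$ are componentwise, so $\rho$ preserves them. It also preserves the terminal object.

When $W=\Gamma$, the morphism $\varphi$ is just a map $S\to Y$, and we write $(Y,S)$ for the triple.

**Theorem 4.4.** Suppose that all graphs in $\mathcal M$ are functional and that one of them has an infinite walk. Then $U_{\mathcal M}$ is not monadic.

*Proof.* Take $\Gamma=W=\mathbb N$. Let the tame objects be the coproducts of copies of
$$a:=(\mathbb N,\varnothing)\qquad\text{and}\qquad x:=(\mathbb N,\{0\}).$$
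A morphism from $a$ or $x$ to a coproduct factors through a unique summand. The morphisms $a\to a$ and $a\to x$ are the shifts. The only morphism $x\to x$ is the identity, and there is no morphism $x\to a$.

We have $\rho a=\mathbb N$ and $\rho x=1$. Every morphism among $\mathbb N$ and $1$ lifts, and lifting summand by summand gives (O1).

Let $D\colon M\to\mathcal W$ be a diagram of tame objects. Let $\widetilde M$ be the graph whose vertices are the pairs of a vertex $m$ and a summand of $Dm$, with edges induced by $D$. It is functional, and $D$ induces a diagram on $\widetilde M$ with values $a$ and $x$. The colimit of $D$ is the coproduct of the colimits over the components of $\widetilde M$.

In a connected functional graph, a cocone on a non-empty upset extends uniquely to the whole graph. Each component of $\widetilde M$ thus falls into one of two cases.

*Case I: it has a sink, or its infinite walks are eventually labelled by identities.* Then its colimit is $a$ or $x$.

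*Case II: it has an infinite walk with infinitely many non-identity labels.* This walk never reaches $x$, so it stays at $a$ and contains infinitely many positive shifts. In the vertex of any cocone, the image of the initial $0\in\mathbb N$ lies in the image of every shift. A free $\mathbb N$-set has no such element, so the colimit is wild.

Hence the colimit of $D$ is wild if Case II occurs, and tame otherwise. The summands of $Dm$ correspond to the components of $\rho Dm$. Case II occurs exactly when there is an infinite walk through components isomorphic to $\mathbb N$ with infinitely many non-invertible labels. This depends only on $\rho D$, which proves (O2).

For (O3), take a shape with an infinite walk. Send every vertex to $a$ and every edge to the shift by $1$. ∎

**Theorem 4.5.** Let $\mathcal M$ be a set of finite graphs that does not have sums. Suppose that no graph in $\mathcal M$ has a bypass and that one of them has a cycle. Then $U_{\mathcal M}$ is not monadic.

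*Proof.* Take $\Gamma=W=\mathbb Z$. Call $(Y,S)$ tame if $Y$ is a $\mathbb Z$-torsor and $S$ is finite. If the empty graph belongs to $\mathcal M$, we also declare the initial object $(\varnothing,\varnothing)$ tame. Any object whose $Y$ has a non-free orbit is wild.

For a torsor $Y$, the object $\rho(Y,S)$ is $Y$ if $S=\varnothing$, and a singleton otherwise. Lift a torsor $Y$ to $(Y,\varnothing)$, a singleton to $(\mathbb Z,\{0\})$, and the empty set, when present, to the initial object. Every morphism in $\mathcal E_0$ then lifts, which gives (O1).

Let $D=(Y_m,S_m)_m$ be a diagram of tame objects of shape $M\in\mathcal M$. Condition (O2) is a consequence of the following.

**Claim.** The colimit of $D$ is tame if $\rho D$ sends every cycle to an identity, and wild otherwise.

∵ Let $M'$ be the upset of vertices with $Y_m\ne\varnothing$. The colimit can be computed over $M'$. If $M'$ is empty, then the empty graph belongs to $\mathcal M$, the colimit is the tame initial object, and the claim holds.

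Otherwise $M'$ is connected. Indeed, if $\mathcal M$ omits the empty graph, then $M'=M$, which is connected because $\mathcal M$ does not have sums. If $\mathcal M$ contains the empty graph, then $M$ is not forked, so each of its non-empty upsets is connected.

Every edge of $M'$ acts by an isomorphism of torsors, so each undirected circuit in $M'$ acts by a translation. The colimit of the $Y_m$ is $\mathbb Z/I$, where $I$ is generated by these translations. The colimit of the $S_m$ is finite. Hence the colimit of $D$ is tame if $I=0$, and wild otherwise.

We have $I=0$ as soon as all directed cycles in $M'$ act trivially. Indeed, since there is no bypass, each edge of an undirected circuit lies on a cycle, and this cycle stays in $M'$. The inverse of the edge then acts in the same way as the rest of that cycle. The whole circuit therefore acts as a closed path does, that is, trivially.

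It remains to compare the cycles of $D$ with those of $\rho D$. A cycle at a vertex with $S_m\neq\varnothing$ acts by a translation that maps the finite non-empty image of $S_m$ into itself. It therefore acts trivially on $Y_m$, as it does on the singleton $\rho Dm$. At a vertex with $S_m=\varnothing$, we have $\rho Dm=Y_m$, and the two actions agree. ◇

For (O3), take a shape with a cycle, and put $(\mathbb Z,\varnothing)$ at every vertex. Send one edge of the cycle to the translation by $1$ and all other edges to identities. ∎

## 5 The classification

### 5.1 Sets of graphs

The sufficient conditions of Section 3 and the obstructions of Section 4 now fit together.

**Theorem 5.1** (Finite shapes). For a set $\mathcal M$ of finite graphs, the following are equivalent:

1. $U_{\mathcal M}\colon\mathbf{Cat}_{\mathcal M}\to\mathbf{Gph}$ is monadic.
2. No graph in $\mathcal M$ has a cycle, or $\mathcal M$ has coforks.
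3. At least one of the following holds:
   - (a) no graph in $\mathcal M$ has a cycle;
   - (b) some graph in $\mathcal M$ has a bypass;
   - (c) $\mathcal M$ has sums, and some graph in $\mathcal M$ has a branch vertex.

*Proof.* **[(3) ⟹ (2)]** This is Lemma 2.9.

**[(2) ⟹ (1)]** Every shape is sound, by Theorem 3.6 in the first case and by Theorem 3.7 in the second. Apply Lemma 2.4.

**[(1) ⟹ (3)]** Suppose that (a), (b), and (c) all fail. Then some shape has a cycle, and none has a bypass. If no shape has a branch vertex, Theorem 4.4 refutes (1), because a cycle yields an infinite walk. Otherwise $\mathcal M$ does not have sums, and Theorem 4.5 refutes (1). ∎

In particular, monadicity can be decided in polynomial time for a finite set of finite graphs.

**Theorem 5.2** (Arbitrary shapes with sums). Let $\mathcal M$ be a set of graphs of any size that has sums. Then $U_{\mathcal M}$ is monadic if and only if some graph in $\mathcal M$ has a branch vertex, or no graph in $\mathcal M$ has an infinite walk.

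*Proof.* If there is a branch vertex, then $\mathcal M$ has coforks by Lemma 2.9, and every shape is sound by Theorem 3.7. Otherwise all shapes are functional. If none has an infinite walk, they are sound by Theorem 3.6. If one has, Theorem 4.4 applies. ∎

The corresponding theorems for limits are obtained by reversing the edges of the shapes.

**Example 5.3.** Write $O_n$ for the graph with one vertex and $n$ loops, $2$ for the discrete graph with two vertices, and $\omega$ for the chain $0\to1\to\cdots$.

1. Monadicity holds for any collection of coproducts, wide pushouts, and wide coequalizers, by Theorem 3.6. It holds for all graphs of size less than a given infinite cardinal, by Theorem 5.2.
2. Monadicity is not monotone in $\mathcal M$. It holds for $\{\text{span}\}$, fails for $\{\text{span},O_1\}$, and holds again for $\{\text{span},O_1,\varnothing\}$.
3. It fails for $\{2,O_1\}$ and for $\{O_2\}$, but it holds for $\{2,O_2\}$.
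4. It fails for $\omega$ together with any set of discrete graphs, by Theorem 4.4. It holds for $\{\omega,\ \bullet\rightrightarrows\bullet\}$, by Theorem 3.7.

The last item shows that the absence of cycles is not sufficient for infinite graphs. The existence of coforks is not sufficient either:

**Example 5.4.** The functor $U_{\mathcal M}$ is not monadic for $\mathcal M=\{\bullet\rightrightarrows\bullet,\ O_{\aleph_0}\}$.

In Construction 4.3, let $\Gamma$ be the free abelian group of countably infinite rank. Let $W$ be the coproduct of the $\Gamma/I$ over all finitely generated subgroups $I$. We take two kinds of tame objects:

- those with $S=\varnothing$ and $Y\cong\Gamma/I$, where $I$ is finitely generated;
- those with $S$ a singleton, $\varphi$ surjective, and all stabilizers in $Y$ finitely generated.

Subgroups of finitely generated abelian groups are finitely generated. Hence an object is wild as soon as one of its stabilizers is not finitely generated. The functor $\rho$ sends the first kind to $Y$ and the second kind to a singleton. Lifting singletons to $(W,1,\mathrm{id})$ gives (O1).

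Parallel morphisms between objects of the second kind are equal, and there is no morphism from the second kind to the first. Coequalizing two morphisms out of an object of the first kind amounts to identifying one pair of elements equivariantly. This either adds one generator to a stabilizer, or merges two orbits and adds their stabilizers. Thus coequalizers of tame objects are tame.

A diagram of shape $O_{\aleph_0}$ at an object of the second kind is constant, so its colimit is tame. At an object of the first kind, its colimit is $\Gamma/I'$ for a subgroup $I'$ determined by $\rho D$. It is tame if $I'$ is finitely generated, and wild otherwise. This proves (O2). Letting the loops act on $\Gamma$ by a basis gives (O3).

**Remark 5.5.** Theorems 5.1 and 5.2, together with Theorems 3.6 and 4.4 for functional graphs, decide all sets $\mathcal M$ except those that contain an infinite graph, contain a graph with a branch vertex, and do not have sums. We do not have a complete criterion for these.

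### 5.2 Shapes with relations

We finally show that nothing is lost by restricting the shapes to graphs. Definition 2.1 and Notation 2.2 make sense for a set $\mathcal J$ of small categories.

**Proposition 5.6.** If $U_{\mathcal J}$ is monadic, then every $J\in\mathcal J$ is free on a graph.

*Proof.* We may assume that $J$ is non-empty. Let $\varepsilon\colon\mathrm{Path}(J)\to J$ be the composition functor. Let $\mathcal W$ and $\mathcal E$ be the categories of presheaves on $\mathrm{Path}(J)$ and on $J$, with a size bound as in Construction 4.3. Let $\rho\colon\mathcal W\to\mathcal E$ be the left adjoint of the restriction $\varepsilon^*$. For each $j\in J$, adjoin to $\mathcal E$ a new copy $\bar j$ of the representable presheaf. Choose colimits in both categories, never using a new object as a vertex.

Let $\mathcal B$ be the full subcategory of $\rho\downarrow\mathcal E$ of the triples $(Z,E,\alpha\colon\rho Z\to E)$ with the following property: if $E=\bar j$, then $Z$ is the representable presheaf on $j$ and $\alpha$ is the canonical isomorphism. It has componentwise chosen colimits, and the projection $\pi\colon\mathcal B\to\mathcal E$ is strict.

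Over each $E$, there is a triple in which $Z$ is a coproduct of representables and the transpose $Z\to\varepsilon^*E$ is surjective. Such a $Z$ is projective, so every morphism of $\mathcal E$ lifts between these triples. Thus $\pi$ is a split epimorphism of graphs. It follows that $\mathcal E$ has only one algebra structure for which $\pi$ is a homomorphism.

Suppose that the functor $J\to\mathcal E$ given by $j\mapsto\bar j$ does not lift along $\pi$. Replace its chosen colimit by a different, isomorphic one. The functor $\pi$ remains strict, so the algebra $\mathcal E$ is unchanged. The identity is then a homomorphism that is not strict, which contradicts monadicity.

Therefore a lift exists. By the Yoneda lemma, it gives a functor $s\colon J\to\mathrm{Path}(J)$ with $\varepsilon s=1$. This identifies $J$ with the category $J'$ of paths fixed by $s\varepsilon$. If $v$ and $uv$ belong to $J'$, then so does $u$, by cancellation.

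Every non-identity morphism of $J'$ is a composite of indecomposable ones, by induction on length. In two such factorizations, one of the first factors is an initial segment of the other, so the two are equal by the property just noted. The factorization is thus unique, and $J'$ is free on its indecomposable morphisms. ∎

**Corollary 5.7.** For a set $\mathcal J$ of finite categories, small categories with chosen $\mathcal J$-colimits, or with chosen $\mathcal J$-limits, are monadic over graphs if and only if every member of $\mathcal J$ is free on a graph.

*Proof.* A finite free category is generated by a finite graph without cycles. Apply Proposition 5.6, Theorem 5.1, and duality. ∎
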